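\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Bettin--Chandee bound for trilinear forms with Kloosterman fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bound of Bettin and Chandee for $\sum_{a,m,n}\alpha_m\beta_n\nu_a\e(\vartheta a\overline m/n)$, in all ranges of the parameters. We use the amplification scheme of Duke, Friedlander and Iwaniec and Weil's bound, but make no reduction to square-free or pairwise coprime variables. One congruence, valid for all off-diagonal terms, replaces the case analysis of earlier proofs.
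\end{abstract}

\section{Introduction}

Write $\e(x):=e^{2\pi ix}$, and let $\overline x$ be an inverse of $x$ modulo the denominator of the fraction in which it appears. The Kloosterman sum
\[
S(a,b;c):=\sumstar_{x\bmod c}\e\Big(\frac{a\overline x+bx}{c}\Big),
\]
where the star restricts $x$ to reduced classes, satisfies
\begin{equation}\label{weil}
|S(a,b;c)|\le\tau(c)(a,b,c)^{\frac12}c^{\frac12},\qquad |S(a,0;c)|\le (a,c).
\end{equation}
The first bound is Weil's and the second is elementary; see \cite[Corollary 11.12 and \S3.2]{IK}. We are concerned with what \eqref{weil} implies for
\[
\mathcal B(M,N,A):=\sum_{\substack{a\in\A,\ m\in\M,\ n\in\N\\(m,n)=1}}\alpha_m\beta_n\nu_a\e\Big(\vartheta\frac{a\overline m}{n}\Big).
\]
Here $\vartheta$ is a non-zero integer, $M,N,A\ge1$, and $\alpha,\beta,\nu$ are arbitrary complex sequences on $\M:=[M/2,M]$, $\N:=[N/2,N]$ and $\A:=[A/2,A]$.

In terms of $L^2$-norms, the trivial bound is $\|\alpha\|\|\beta\|\|\nu\|(AMN)^{1/2}$. For a fixed numerator and $M\approx N$, Duke, Friedlander and Iwaniec \cite{DFI} saved a factor of about $N^{1/48}$. Bettin and Chandee \cite[Theorem 1]{BC} raised this to $N^{1/20}$ with the following result, which has been applied to the twisted second moment of the zeta-function \cite{BCR} and to convolutions in arithmetic progressions \cite{FR}.

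\begin{theorem}[Bettin--Chandee]\label{t1}
For every $\eps>0$,
\begin{align*}
\mathcal B(M,N,A)&\ll\|\alpha\|\|\beta\|\|\nu\|\Big(1+\frac{|\vartheta|A}{MN}\Big)^{\frac12}\\
&\quad\times\Big((AMN)^{\frac7{20}+\eps}(M+N)^{\frac14}+(AMN)^{\frac38+\eps}(AM+AN)^{\frac18}\Big).
\end{align*}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{t1}. We quote only \eqref{weil}, the divisor bound and Chebyshev's estimate for the number of primes in $(L,2L]$.

The problem becomes symmetric in $m$ and $n$ if the phase may be perturbed. Let $\mathcal B_f$ be the sum $\mathcal B(M,N,A)$ with $\vartheta a\overline m/n+f_a(m,n)$ in place of $\vartheta a\overline m/n$. We prove the following slightly stronger statement.

\begin{theorem}\label{t2}
Let $Z\ge1+|\vartheta|A/(MN)$, and for $a\in\A$ let $f_a$ be a real $C^1$ function on $\M\times\N$ with
\begin{equation}\label{fa}
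M|\partial_xf_a(x,y)|+N|\partial_yf_a(x,y)|\le Z.
\end{equation}
Then, with an implied constant depending only on $\eps$,
\[
\mathcal B_f\ll\|\alpha\|\|\beta\|\|\nu\|Z^{\frac12}(AMN)^\eps(M+N)^{\frac14}\Big(A^{\frac3{10}}(MN)^{\frac7{20}}+A^{\frac12}(MN)^{\frac14}\Big).
\]
\end{theorem}

Theorem~\ref{t1} follows on taking $f_a=0$ and $Z=1+|\vartheta|A/(MN)$, since $A^{3/10}\le A^{7/20}$ and $(M+N)^{1/8}\ll(MN)^{1/8}$. The perturbed version in \cite[Remark 1]{BC} follows in the same way.

Larger savings are now known through the spectral theory of automorphic forms. For a fixed numerator and $M\approx N$, Dong, Robles and Zeindler \cite{DRZ} save $N^{1/16}$ and Pascadi \cite{Pas} saves $N^{1/12}$. Pascadi also improves the $A$-aspect of Theorem~\ref{t1} using Weil's bound alone, so we claim no novelty for the exponents in Theorem~\ref{t2}.

The overall plan of the proof is also known. The amplifier, the complementary divisor and the second use of the Cauchy--Schwarz inequality come from \cite{DFI}. Keeping the complementary divisor inside the square was carried out in \cite{BC}. Pascadi \cite[\S1.3]{Pas} amplifies by residue classes instead of characters, following Maynard, and keeps both numerators inside the square. We do the same, and the quantities $h$ and $\Delta$ below appear in his informal outline.

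Much of the work in these papers goes into the common factors that obstruct this plan. In \cite{BC} the sequence $\beta$ is first made square-free, at the price of an extra parameter in all denominators. The common factor of the two moduli $n_1,n_2$ is extracted, as are their four common factors with the amplifier primes. The proof then needs a three-term reciprocity law, a second switch of divisors, and separate arguments for coinciding primes. In \cite{DRZ} there is instead a random decomposition of $\beta$ and an operator inequality. In \cite[\S1.4]{Pas} there is an enlarged modulus, a factorization of $n_1,n_2$ with an extra congruence, and a box decomposition of the pairs of primes.

We use none of these devices. The identity in Lemma~\ref{phase} and the congruence \eqref{key} hold whatever factors the variables share, so nothing has to be inverted before the last step. By then $\beta$ has disappeared, and the part of the modulus where inversion fails is small on average and can be treated trivially. Splitting off part of a modulus is a standard technique (it occurs in the appendix of \cite{BC}). What appears to be new is that, thanks to \eqref{key}, one such splitting handles all the degenerate configurations at once.

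\section{Set-up and outline of the proof of Theorem~\ref{t2}}

We normalize $\|\alpha\|=\|\beta\|=\|\nu\|=1$. By the reciprocity law
\[
\frac{\overline m}{n}\equiv-\frac{\overline n}{m}+\frac1{mn}\pmod 1
\]
we may exchange $m$ and $n$ if we change the sign of $\vartheta$ and add $\vartheta a/(xy)$ to $f_a$. Then \eqref{fa} holds with $17Z$ in place of $Z$. Hence we may assume $M\ge N$, and we must show that
\begin{equation}\label{goal}
|\mathcal B_f|^2\ll Z(AM)^\eps\big(A^{\frac35}M^{\frac65}N^{\frac7{10}}+AMN^{\frac12}\big).
\end{equation}
As $|\mathcal B_f|^2\le AMN$, we may also assume that $M$ is large and $Z\le MN$, so that $|\vartheta|A\le M^4$. There are at most $\tau(|\vartheta|)N^{1/2}$ integers $n\le N$ with $(n,\vartheta)>N^{1/2}$. They contribute $O((AM^{1+\eps}N^{1/2})^{1/2})$ to $\mathcal B_f$ trivially, which is acceptable. We therefore suppose that
\begin{equation}\label{supp}
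(n,\vartheta)\le N^{\frac12}\quad\text{whenever }\beta_n\ne0.
\end{equation}

Put
\[
\Phi(m,n):=\sum_{a\in\A}\nu_a\e\Big(\vartheta\frac{a\overline m}{n}+f_a(m,n)\Big)
\]
if $(m,n)=1$, and $\Phi(m,n):=0$ otherwise. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|\mathcal B_f|^2\le\mathcal C:=\sum_{m\in\M}\Big|\sum_{n\in\N}\beta_n\Phi(m,n)\Big|^2.
\end{equation}
Let $M^{1/18}\le L\le M$, and let $\LL$ be the set of primes in $(L,2L]$. At most $18$ of them divide a given $m\in\M$, so the number $P(m)$ of those not dividing $m$ is $\gg L/\log L$. Sorting the products $\ell n$ into classes modulo $m$, we have
\[
P(m)\sum_{n\in\N}\beta_n\Phi(m,n)=\sumstar_{x\bmod m}\ \sum_{\substack{\ell\in\LL,\ n\in\N\\ \ell n\equiv x\bmod m}}\beta_n\Phi(m,n).
\]
We apply the Cauchy--Schwarz inequality to the sum over $x$ and obtain
\begin{equation}\label{amp}
\mathcal C\ll\frac{M^{1+\eps}}{L^2}\sum_{m\in\M}\ \sum_{\substack{\ell_1,\ell_2\in\LL,\ n_1,n_2\in\N\\ \ell_1n_1\equiv\ell_2n_2\bmod m\\ (m,\ell_1n_1)=1}}\beta_{n_1}\Phi(m,n_1)\overline{\beta_{n_2}\Phi(m,n_2)}
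=\frac{M^{1+\eps}}{L^2}(\mathscr D+\mathscr O).
\end{equation}
Here $\mathscr D$ collects the \emph{diagonal} terms, those with $\ell_1=\ell_2$ or $\ell_1n_1=\ell_2n_2$, and $\mathscr O$ collects the others.

In Section~\ref{sd} we bound $\mathscr D$ by the mean square of $\Phi$. In Section~\ref{so} we remove $\beta$ from $\mathscr O$ and are left with a divisor count and an incomplete Kloosterman sum. We choose $L$ in Section~\ref{sl}. The standard bound for incomplete Kloosterman sums is proved in the appendix as Lemma~\ref{kl}.

\begin{remark}
The value of $\eps>0$ need not be the same at each occurrence. Every integer to which we apply the divisor bound is non-zero and of size $M^{O(1)}$.
\end{remark}

\section{The diagonal terms}\label{sd}

Let $\beta_n\neq0$ and expand $\sum_m|\Phi(m,n)|^2$ as a sum over $a_1,a_2\in\A$. The terms with $a_1=a_2$ give at most $M$. By \eqref{fa}, each $f_a$ has total variation at most $Z$ along any line segment in $\M\times\N$. So for $j:=a_1-a_2\ne0$, Lemma~\ref{kl} and \eqref{supp} show that the sum over $m$ is
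\[
\ll Z\Big(N^{\frac12+\eps}+\frac{M(\vartheta j,n)}{N}\Big)\ll ZM^{1+\eps}N^{-\frac12}(j,n).
\]
Since $\sum_a|\nu_{a+j}\nu_a|\le1$ and $\sum_{1\le j\le A}(j,n)\le A\tau(n)$, we get
\begin{equation}\label{row}
\sum_{m\in\M}|\Phi(m,n)|^2\ll ZM^{1+\eps}\big(1+AN^{-\frac12}\big).
\end{equation}

For given $m,\ell_1,n_1$, only $O(M^\eps)$ choices of $\ell_2,n_2$ give a diagonal term. Indeed, for $\ell_1n_1=\ell_2n_2$ this is the divisor bound, while $\ell_1=\ell_2$ forces $n_2\equiv n_1\pmod m$, where $m\ge N/2$. By symmetry and the inequality $2|xy|\le|x|^2+|y|^2$,
\begin{equation}\label{diag}
\mathscr D\ll LM^\eps\sum_{n\in\N}|\beta_n|^2\sum_{m\in\M}|\Phi(m,n)|^2\ll ZLM^{1+\eps}\big(1+AN^{-\frac12}\big).
\end{equation}

\section{The off-diagonal terms}\label{so}

\subsection{Merging the two fractions}

The terms of $\mathscr O$ correspond to the solutions of
\begin{equation}\label{rel}
\ell_1n_1-\ell_2n_2=dm,\qquad (m,\ell_1n_1)=1,\qquad \ell_1\ne\ell_2,\qquad d\ne0,
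\end{equation}
with $d\in\mathbb Z$. Necessarily $|d|\le D:=4LN/M$.

\begin{lemma}\label{phase}
Assume \eqref{rel}, and put $h:=a_1\ell_1-a_2\ell_2$. Then
\[
\frac{a_1\overline m}{n_1}-\frac{a_2\overline m}{n_2}\equiv\frac{h\overline m}{\ell_1n_1}-\frac{a_2d}{\ell_1n_1n_2}\pmod1.
\]
\end{lemma}

\begin{proof}
Choose integers $x,y$ with $xm=1+y\ell_1n_1$. Then $x$ is an inverse of $m$ modulo $\ell_1n_1$, and hence modulo $n_1$. By \eqref{rel} we have $(x-yd)m=1+y\ell_2n_2$, so $x-yd$ is an inverse of $m$ modulo $n_2$. The lemma follows from
\[
\frac{x-yd}{n_2}=\frac{x\ell_1n_1-d(xm-1)}{\ell_1n_1n_2}=\frac{\ell_2x}{\ell_1n_1}+\frac{d}{\ell_1n_1n_2}.\qedhere
\]
\end{proof}

\subsection{The basic congruence}

We insert the definition of $\Phi$ in $\mathscr O$, use Lemma~\ref{phase}, and apply the Cauchy--Schwarz inequality to the sum over $n_1,n_2$. This gives
\[
|\mathscr O|^2\le\mathscr T:=\sum_{n_1,n_2\in\N}\bigg|\sum_{\ell_1,\ell_2,d,m}\ \sum_{a_1,a_2\in\A}\nu_{a_1}\overline{\nu_{a_2}}\e\Big(\vartheta\frac{h\overline m}{\ell_1n_1}+\psi\Big)\bigg|^2,
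\]
where $\ell_1,\ell_2\in\LL$, $m\in\M$ and $d$ are subject to \eqref{rel}, and
\[
\psi:=f_{a_1}(m,n_1)-f_{a_2}(m,n_2)-\frac{\vartheta a_2d}{\ell_1n_1n_2}.
\]
Expand the square, writing $\ell_1',\ell_2',d',m',a_1',a_2',h',\psi'$ for the second copy of the inner quantities. The general term of $\mathscr T$ is
\[
\nu_{a_1}\overline{\nu_{a_2}\nu_{a_1'}}\nu_{a_2'}\e\Big(\frac{\vartheta U}{q}+\psi-\psi'\Big),\qquad
q:=\ell_1\ell_1'n_1,\quad U:=h\ell_1'\overline m-h'\ell_1\overline{m'}.
\]
Here $\overline m$ and $\overline{m'}$ are inverses modulo $\ell_1n_1$ and $\ell_1'n_1$ respectively, so $U$ is well defined modulo $q$.

By \eqref{rel} we have $\ell_2n_2\overline m\equiv-d\pmod{\ell_1n_1}$, and therefore $\ell_1'\ell_2n_2\overline m\equiv-d\ell_1'\pmod q$. In the same way $\ell_1\ell_2'n_2\overline{m'}\equiv-d'\ell_1\pmod q$. Thus every term of $\mathscr T$ satisfies
\begin{equation}\label{key}
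\ell_2\ell_2'n_2U\equiv-\Delta\pmod q,\qquad\text{where}\quad \Delta:=dh\ell_1'\ell_2'-d'h'\ell_1\ell_2.
\end{equation}
Note that $\Delta$ does not involve $n_1,n_2,m$ or $m'$. We write $\mathscr T=\mathscr T_0+\mathscr T_1$, where $\mathscr T_0$ contains the terms with $\Delta=0$.

\subsection{The terms with $\Delta=0$}

The condition $\Delta=0$ is symmetric in the two copies of the variables. So we may bound $\mathscr T_0$ by counting its terms with the weight $|\nu_{a_1}\nu_{a_2}|^2$.

Fix $a_1,a_2,n_1,n_2,\ell_1',\ell_2'$. If $\Delta=0$, then $\ell_1\ell_2$ divides
\[
mdh\ell_1'\ell_2'=(\ell_1n_1-\ell_2n_2)(a_1\ell_1-a_2\ell_2)\ell_1'\ell_2'.
\]
As $\ell_1,\ell_2$ are distinct primes, it follows that $\ell_1\mid a_2n_2\ell_1'\ell_2'$ and $\ell_2\mid a_1n_1\ell_1'\ell_2'$. This leaves $O(M^\eps)$ choices for $\ell_1,\ell_2$. The non-zero products $dm$ and $d'm'$ are then known from \eqref{rel}, leaving $O(M^\eps)$ choices for $d,m,d',m'$. Finally, $\Delta=0$ determines $h'=a_1'\ell_1'-a_2'\ell_2'$. This fixes $a_1'$ modulo $\ell_2'$, and so leaves $O(1+A/L)$ choices for $a_1',a_2'$. Hence
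\begin{equation}\label{T0}
\mathscr T_0\ll M^\eps L^2N^2(1+A/L).
\end{equation}

\subsection{The terms with $\Delta\ne0$}

For an integer $k\ne0$, let $(n,k^\infty)$ be the largest divisor of $n$ composed of primes dividing $k$. It is small on average, since for $X\geq1$
\begin{equation}\label{rankin}
\sum_{n\le X}(n,k^\infty)\le X\sum_{\substack{u\le X\\ u\mid k^\infty}}1\le X^{1+\eps}\prod_{p\mid k}(1-p^{-\eps})^{-1}\ll X^{1+\eps}|k|^\eps.
\end{equation}

Fix all the variables except $n_2,m,m'$, and let $G$ be the sum of $\e(\vartheta U/q+\psi-\psi')$ over these three. We factor the modulus as
\[
q=rs,\qquad s:=(q,R^\infty),\qquad R:=dd'\ell_2\ell_2',
\]
so that $(r,sR)=1$. We claim that
\begin{equation}\label{G}
G\ll Z\Big(sr^{\frac12+\eps}+N\frac{(\vartheta\Delta,r)}{r}\Big).
\end{equation}

The sum $G$ runs over the integer points $(n_2,m,m')\in\N\times\M\times\M$ of the line
\begin{equation}\label{line}
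\ell_2n_2+dm=\ell_1n_1,\qquad \ell_2'n_2+d'm'=\ell_1'n_1
\end{equation}
which satisfy
\begin{equation}\label{cop}
(m,\ell_1n_1)=(m',\ell_1'n_1)=1.
\end{equation}
The integer points of the line, if there are any, are $\mathbf v+t\mathbf w$ with $t\in\mathbb Z$, where $\mathbf w$ is a primitive vector proportional to $(dd',-\ell_2d',-\ell_2'd)$. In particular, the first coordinate $k$ of $\mathbf w$ divides $dd'$. The size conditions confine $t$ to an interval containing at most $N$ integers. On this interval $\psi-\psi'$ has total variation $O(Z)$. This follows from \eqref{fa} and the fact that $\vartheta a_2d/(\ell_1n_1n_2)$ is monotonic in $n_2$ and of size $O(|\vartheta|A/(MN))$.

Now restrict $t$ to one of the $s$ classes modulo $s$. Then $m$ and $m'$ are fixed modulo $s$, and $n_2$ runs over a progression whose difference $ks$ is coprime to $r$.

At the primes dividing $s$, condition \eqref{cop} holds either on the whole class or nowhere on it, and in the second case we discard the class. A prime $p\mid r$ divides $\ell_1n_1$ or $\ell_1'n_1$, and it does not divide $R$. If $p\mid\ell_1n_1$, then \eqref{line} shows that $p\mid m$ exactly when $p\mid n_2$. The same holds for $m'$ if $p\mid\ell_1'n_1$. So on each remaining class, \eqref{cop} is equivalent to $(n_2,r)=1$.

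Next, $U$ is constant modulo $s$ on the terms of the class. Indeed, if $m_1,m_2$ are two of the values taken by $m$, then
\[
\ell_1'(\overline{m_1}-\overline{m_2})\equiv\ell_1'\,\overline{m_1}\,\overline{m_2}\,(m_2-m_1)\pmod q,
\]
and $s$ divides both $q$ and $m_2-m_1$. The same argument applies to $\ell_1\overline{m'}$. Modulo $r$, we can solve \eqref{key} for $U$. Therefore
\[
\e\Big(\frac{\vartheta U}{q}\Big)=\e\Big(\frac{\vartheta U\overline r}{s}\Big)\e\Big(\frac{\vartheta U\overline s}{r}\Big)
=\omega\,\e\Big(-\frac{\vartheta\Delta\,\overline{s\ell_2\ell_2'}\,\overline{n_2}}{r}\Big),
\]
where $|\omega|=1$ and $\omega$ is constant on the class. Applying Lemma~\ref{kl} to each class and adding the results, we obtain \eqref{G}.

The largest divisor of $n_1$ coprime to $\vartheta\Delta R$ divides $r/(\vartheta\Delta,r)$. Since also $r\le q\le4L^2N$, we deduce from \eqref{G} that
\[
G\ll ZM^\eps\Big(LN^{\frac12}(q,R^\infty)+\big(n_1,(\vartheta\Delta R)^\infty\big)\Big).
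\]
We sum this over $\ell_1,\ell_1',n_1$ using \eqref{rankin}. In the first term, $R$ does not depend on these variables and each $q\le 4L^2N$ occurs $O(M^\eps)$ times. In the second term we sum over $n_1$ first, noting that $\vartheta\Delta R$ is non-zero, of size $M^{O(1)}$, and independent of $n_1$. Thus
\[
\sum_{\substack{\ell_1,\ell_1',n_1\\ \Delta\ne0}}|G|\ll ZM^\eps\big(L^3N^{\frac32}+L^2N\big)\ll ZM^\eps L^3N^{\frac32}.
\]
There are $O(D^2L^2)$ choices for $d,d',\ell_2,\ell_2'$, and $(\sum_a|\nu_a|)^4\le A^2$. Hence
\[
\mathscr T_1\ll ZM^\eps A^2D^2L^5N^{\frac32}.
\]
Together with \eqref{T0} and $D=4LN/M$, this gives
\begin{equation}\label{off}
\mathscr O\ll Z^{\frac12}M^\eps\Big(LN(1+A/L)^{\frac12}+\frac{AL^{\frac72}N^{\frac74}}{M}\Big).
\end{equation}

\section{Choosing $L$ and completing the proof}\label{sl}

Suppose first that $A\ge N^{1/6}$. Then no amplifier is needed. By \eqref{cs}, the Cauchy--Schwarz inequality and \eqref{row},
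\[
|\mathcal B_f|^2\le\sum_{n:\ \beta_n\ne0}\ \sum_{m\in\M}|\Phi(m,n)|^2\ll ZM^\eps\big(MN+AMN^{\frac12}\big).
\]
This implies \eqref{goal}, because $A^{3/5}M^{1/5}\ge N^{3/10}$.

Now suppose that $A<N^{1/6}$. Inserting \eqref{diag} and \eqref{off} in \eqref{amp} and using $N\le M$, we find
\[
|\mathcal B_f|^2\ll ZM^\eps\Big(\frac{M^2}{L}(1+A/L)^{\frac12}+AL^{\frac32}N^{\frac74}\Big).
\]
We take
\[
L:=A^{-\frac4{15}}M^{\frac45}N^{-\frac7{10}}.
\]
Then $M\ge L\ge M^{4/5}N^{-67/90}\ge M^{1/18}\ge A^{1/3}$, so this choice is admissible and $(1+A/L)^{1/2}\ll A^{1/3}$. Since
\[
\frac{A^{\frac13}M^2}{L}=AL^{\frac32}N^{\frac74}=A^{\frac35}M^{\frac65}N^{\frac7{10}},
\]
we again obtain \eqref{goal}. This proves Theorem~\ref{t2}, and with it Theorem~\ref{t1}.\qed

\appendix
\section{Appendix: incomplete Kloosterman sums}

The following estimate is standard (compare \cite[Lemma 8]{DFI}). We include its proof for completeness.

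\begin{lemma}\label{kl}
Let $r\ge1$ and $c,k,v$ be integers with $(k,r)=1$. Let $I$ be a bounded interval containing $T$ integers, and let $g:I\to\mathbb R$ have total variation $V$. Then
\[
\sum_{\substack{t\in I\\(v+kt,r)=1}}\e\Big(\frac{c\,\overline{(v+kt)}}{r}+g(t)\Big)\ll(1+V)\Big(r^{\frac12+\eps}+T\frac{(c,r)}{r}\Big).
\]
\end{lemma}

\begin{proof}
By partial summation it is enough to treat $g=0$. By Fourier inversion modulo $r$, the sum is then
\[
\frac1r\sum_{j\bmod r}S(c,j;r)\sum_{t\in I}\e\Big(-\frac{j(v+kt)}{r}\Big).
\]
By \eqref{weil}, the class $j\equiv0$ contributes at most $T(c,r)/r$. For the other classes, write $jk\equiv b\pmod r$ with $0<|b|\le r/2$. Distinct classes $j$ give distinct $b$, we have $(j,r)=(b,r)$, and the sum over $t$ is $O(r/|b|)$. By \eqref{weil} again, these classes contribute
\[
\ll\tau(r)r^{\frac12}\sum_{1\le b\le r}\frac{(b,r)}{b}\ll\tau(r)^2r^{\frac12}\log 2r\ll r^{\frac12+\eps}.\qedhere
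\]
\end{proof}

\end{document}
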